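# Elliptic twins on curves with complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two primes are *twins* for an elliptic curve if the curve has the same number of points modulo both. Kowalski asked how many twins there are, and how many primes can share one point count. We answer these questions, up to constant factors and unconditionally, for every CM elliptic curve over every number field. The number of point counts $n\le X$ that occur at least twice has order $X(\log X)^{-1-\delta}(\log\log X)^{-1/2}$, where $\delta=0.086\ldots$. We also find the order of the distribution function of the multiplicity, of its moments, and of the logarithm of its maximum.

## 1. Introduction

For an elliptic curve $E/\mathbb Q$, let
$$M(n)=\#\{p\text{ of good reduction}:\#E(\mathbb F_p)=n\}.$$
Kowalski [Ko, §4] introduced this function as an elliptic analogue of the twin prime problem. He calls $n$ a *twin value* if $M(n)\ge2$. He asked for the number of twin values up to $X$, for the moments of $M$, and for the maximal size of $M(n)$.

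### Previous results

Hasse's bound gives $\sum_{n\le X}M(n)=\pi(X)+O(\sqrt X)$. For CM curves, Kowalski [Ko, §5] proved that $M(n)\ll n^\varepsilon$ and that, for integers $k\geq1$,
$$\sum_{n\le X}M(n)^k\ll X(\log X)^{2^{k-1}-k-1+\varepsilon}.$$
He noted that no example with infinitely many twins was known. David and Smith [DS1] observe that numerical data and a probabilistic model suggest $\limsup M(n)=\infty$. They study $M(n)$ on average over curves, and in [DS2] they do the same for the number of $p$ with $E(\mathbb F_p)$ isomorphic to a given group. To my knowledge, no individual curve has been shown to have infinitely many twins.

### New results

Let $F$ be a number field, and let $E/F$ be an elliptic curve such that $K=\operatorname{End}(E_{\bar F})\otimes\mathbb Q$ is imaginary quadratic. Let $M(n)$ be the number of rational primes $p$ such that $\#E(\mathbb F_v)=n$ for some prime $v\mid p$ of good reduction. Counting $p$ rather than $v$ removes trivial twins coming from conjugate primes, and changes $M(n)$ by a factor of at most $[F:\mathbb Q]$.

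Throughout, $X$ is sufficiently large and $L=\log\log X$. Implied constants may depend on $E/F$ and on parameters described as fixed.

**Theorem 1.** *Fix $A\ge1$. Uniformly for $2\le h\le(\log X)^A$,*
$$\#\{n\le X:M(n)\ge h\}\asymp\frac{X}{\log X}\cdot\frac{(L/2)^r}{r!},\qquad r=\left\lfloor\frac{\log(h\log X)}{\log2}\right\rfloor .$$

Put
$$\delta=1-\frac{1+\log\log2}{\log2}=0.0860\ldots,\qquad s_0=1-\frac{\log\log2}{\log2}=1.5287\ldots.$$

**Corollary 2.** *For every fixed real $s\ge0$,*
$$\sum_{\substack{n\le X\\M(n)\ge2}}M(n)^s\asymp\begin{cases}\dfrac{X}{(\log X)^{1+\delta}\sqrt{\log\log X}},&s<s_0,\\[3mm]X(\log X)^{2^{s-1}-s-1},&s\ge s_0.\end{cases}$$

For $F=\mathbb Q$, the cases $s=0$ and $s=1$ count the twin values and the primes that have a twin. So there are infinitely many twins, but almost no prime has one. The case $s=2$ shows that the number of twin *pairs* up to $X$ nevertheless has order $X/\log X$. For integers $s\ge2$, the corollary removes the $\varepsilon$ from Kowalski's bound and gives the matching lower bound.

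**Theorem 3.** *There is $c>0$ such that, for every large $X$, some abelian group of order at most $X$ is isomorphic to $E(\mathbb F_v)$ for primes $v$ of at least $\exp(c\log X/\log\log X)$ different residue characteristics. Moreover,*
$$\log\max_{n\le X}M(n)\asymp\frac{\log X}{\log\log X}.$$

We do not obtain asymptotic formulas, and Kowalski's questions remain open for curves without CM.

### Method

The starting point is the idea by which Silverman and Stange [SS] explained the abundance of amicable pairs on CM curves. At an ordinary prime, the point count is $N(1-\psi(\mathfrak p))$, where $\psi$ is the Grössencharacter. A coincidence involving point counts is therefore an equality of norms, and factorization in $K$ turns it into a linear relation between Frobenius elements. One then studies $\psi(\mathfrak p)$ in residue classes.

In their problem the common norm is prime, so the coefficient in the linear relation is a unit. We work at the opposite extreme. Twins satisfy
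$$1-\psi(\mathfrak q)=\lambda\,(1-\psi(\mathfrak p)),\qquad N\lambda=1,$$
and a common norm with $\nu$ split prime factors allows about $2^\nu$ values of $\lambda$. Once $2^\nu$ is a large multiple of $h\log X$, the pigeonhole principle forces multiplicity $h$. We never need two prescribed linear forms to be prime simultaneously. Below this threshold, a sieve applied to the linear relations gives matching upper bounds.

Several other ideas are borrowed. Kowalski's upper bounds already use the norm description and a sieve in $K$. The pigeonhole argument follows Prachar [Pr] and Adleman, Pomerance and Rumely [APR]. The treatment of primes follows Gallagher [Ga] and Alford, Granville and Pomerance [AGP]. Lemma 7 uses Shiu's decomposition [Sh]. The splitting at $2^\nu\approx\log X$ appears in the work of Granville, Sabuncu and Sedunova [GSS] on integers $a^2+p^2$. They find the same exponent $\delta$ in that problem, with estimates sharp up to powers of $\log\log X$.

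## 2. Notation and quoted results

Let $\mathcal O$ be the ring of integers of $K$, and let $N$ denote the absolute norm. "Split" means split in $K$. Let $\nu(n)$ be the number of distinct split primes dividing $n$, and let $\nu_m(n)$ be the number of these that do not divide $m$. Let $I(n)\le\tau(n)$ be the number of ideals of $\mathcal O$ of norm $n$. Put
$$w(n)=\prod_{p\mid n}\Bigl(1+\frac1p\Bigr),$$
$$R(n)=\#\{p\text{ prime}:p=N(1-\gamma)\text{ for some }\gamma\in\mathcal O\text{ with }N\gamma=n\}.$$
Thus $R(n)\le6\tau(n)$. We freely use the prime ideal theorem and Mertens' estimates.

**Lattice points.** Let $\mathfrak a$ be a nonzero fractional ideal, $d$ a positive integer, and $V\ge1$. A set of residue classes of density $g$ in $\mathfrak a/d\mathfrak a$ contains
$$\kappa_K\,gV+O(d^2\sqrt V)\tag{1}$$
elements of norm at most $V\,N\mathfrak a$, where $\kappa_K>0$ depends only on $K$. This is uniform in $\mathfrak a$, because ideal lattices fall into finitely many similarity classes.

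**Complex multiplication.** If $v$ is a good prime with residue field $\mathbb F_p$ and $p\ge5$, then
$$\#E(\mathbb F_v)=p+1,\quad\text{or}\quad\#E(\mathbb F_v)=N(1-\pi)\ \text{ with }\pi\in\mathcal O,\ N\pi=p.\tag{2}$$
These are the supersingular and ordinary cases.

Put $F'=FK$ and $D=[F':\mathbb Q]$. By Deuring's theory [Ru, §5], there are a positive integer $f$ and a homomorphism $\psi$ from the fractional ideals of $F'$ prime to $f$ into $K^\times$ with the following properties.

* If $\xi\equiv1\pmod f$, then $\psi((\xi))=N_{F'/K}\xi$.
* If $\mathfrak P\nmid f$ is prime, then $\psi(\mathfrak P)\mathcal O=N_{F'/K}\mathfrak P$ and $\#E(\mathbb F_{\mathfrak P})=N(1-\psi(\mathfrak P))$.

Nonmaximal orders are covered, since $E$ is $F'$-isogenous to a curve with CM by $\mathcal O$. We enlarge $f$ so that it is divisible by $\operatorname{disc}F'$ and by every rational prime below a bad prime of $E/F$.

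**The fundamental lemma of the sieve** [IK, Lemma 6.3]. For each $\kappa>0$ there is $b=b(\kappa)\ge1$ with the following property. Let $\Omega$ be a finite set with nonnegative weights, let $\mathcal P$ be a set of primes $p\le y$, where $y\geq 2$, and let $\Omega_p\subset\Omega$ for $p\in\mathcal P$. Suppose that $\bigcap_{p\mid d}\Omega_p$ has weight $g(d)V+e_d$ for squarefree $d$ composed of primes in $\mathcal P$. Here $V\geq0$, and $g$ is multiplicative with $0\le g(p)\le\min(1/2,\kappa/p)$. Then the weight $S$ of $\Omega\setminus\bigcup_p\Omega_p$ satisfies
$$\frac V2\prod_{p\in\mathcal P}(1-g(p))-\sum_{d\le y^b}|e_d|\ \le\ S\ \le\ 2V\prod_{p\in\mathcal P}(1-g(p))+\sum_{d\le y^b}|e_d|.\tag{3}$$

**Zeros of Hecke $L$-functions.** Let $\mathcal F(Q)$ be the set of nontrivial primitive ray class characters of $F'$ whose conductor has norm at most $Q$. It has $O(Q^2)$ elements. Let $N_\phi(\sigma,T)$ count the zeros $\rho$ of $L(s,\phi)$ with $\Re\rho>\sigma$ and $|\Im\rho|\le T$. The case $n=1$ of [TZ, Theorem 1.2] gives a constant $c_0=c_0(F')$ such that
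$$\sum_{\phi\in\mathcal F(Q)}N_\phi(\sigma,T)\ll(QT)^{c_0(1-\sigma)}\qquad(Q,T\ge1,\ 0\le\sigma\le1).\tag{4}$$
For $\phi\in\mathcal F(x)$ and $2\le T\le\sqrt x$, we have the explicit formula [IK, Chapter 5]
$$\sum_{N\mathfrak n\le x}\Lambda(\mathfrak n)\phi(\mathfrak n)=-\sum_{|\Im\rho|\le T}\frac{x^\rho-1}{\rho}+O\Bigl(\frac{x\log^2x}{T}\Bigr).\tag{5}$$
The sum on the right is over $O(T\log x)$ nontrivial zeros.

## 3. Point counts with many split prime factors

Put $x=X/4$. Let $\mathcal A$ be the set of degree-one primes $\mathfrak P$ of $F'$ with $\sqrt x<N\mathfrak P\le x$, and write $n_{\mathfrak P}=N(1-\psi(\mathfrak P))$. Then $n_{\mathfrak P}\le X$. The prime of $F$ below $\mathfrak P$ has the same residue field as $\mathfrak P$. Hence
$$M_0(n):=\#\{N\mathfrak P:\mathfrak P\in\mathcal A,\ n_{\mathfrak P}=n\}\le\min(M(n),R(n)).\tag{6}$$
Define
$$\theta(\phi)=\sum_{\mathfrak P\in\mathcal A}\phi(\mathfrak P)\log N\mathfrak P,\qquad\Theta(d)=\sum_{\substack{\mathfrak P\in\mathcal A\\d\mid n_{\mathfrak P}}}\log N\mathfrak P.$$
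The prime ideal theorem gives $\Theta(1)\sim x$.

**Lemma 4.** *There is $c_1>0$ with the following property. Suppose that $e^{\sqrt{\log x}}\le Q\le x^{c_1}$, and put $u=\log x/\log Q$. After discarding $O(1)$ characters,*
$$\sum_{\phi\in\mathcal F(Q)}|\theta(\phi)|\ll xe^{-u}.$$

*Proof.* Take $T=Q^4$. Discard the characters having a zero with $\Re\rho>1-1/\log Q$ and $|\Im\rho|\le T$. By (4), there are $O(1)$ of them.

Apply (5) to the others. Its left side is $\theta(\phi)+O(\sqrt x\log^2x)$. For $j\ge1$, consider the zeros with $\Re\rho\ge1/2$ and
$$1-\frac{j+1}{\log Q}<\Re\rho\le1-\frac j{\log Q}.$$
By (4), there are $O(e^{5c_0j})$ such zeros in total, and each contributes $O(xe^{-ju})$. If $c_1\le1/(5c_0+1)$, the sum over $j$ is $O(xe^{-u})$.

A zero with $\Re\rho<1/2$ contributes $O(\sqrt x\log x)$. If also $c_1\le1/20$, these zeros and the error terms contribute
$$\ll Q^2(T\sqrt x+x/T)\log^2x\ll x/Q\le xe^{-u}.\qquad\square$$

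For squarefree $d$ composed of split primes, put
$$g(d)=\prod_{p\mid d}\frac{2p-3}{(p-1)^2}.$$
Since $(\mathcal O/p)^\times\cong(\mathbb F_p^\times)^2$, this is the proportion of $\xi\in(\mathcal O/d)^\times$ with $d\mid N(1-\xi)$. We have $2/p\le g(p)\le3/p$ and $g(p)=2/p+O(p^{-2})$.

**Proposition 5.** *There are $\eta,c_2>0$ such that, for each large $x$, some set $\mathcal S$ consisting of all but $O(1)$ of the split primes has the following properties. Let $\mathcal D$ be the set of squarefree $d\le x^\eta$ composed of primes in $\mathcal S$. Then*
$$\Theta(d)\ge\tfrac12g(d)x\qquad(d\in\mathcal D),\tag{7}$$
$$\sum_{d\in\mathcal D}\tau(d)\,|\Theta(d)-g(d)\Theta(1)|\ll xe^{-c_2\sqrt{\log x}}.\tag{8}$$

*Proof.* Consider characters $\chi$ of $(\mathcal O/d)^\times$, where $d$ is squarefree, prime to $f$, and composed of split primes. Identify each character with those it induces, and let $q(\chi)$ be its least such modulus.

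The composite $\chi\circ\psi$ is a ray class character modulo $fd$. Let $\chi^*$ be the primitive character inducing it. The conductor of $\chi^*$ has norm at most $(fq(\chi))^D$.

The map $\chi\mapsto\chi^*$ is injective. Indeed, the primes dividing $d$ are unramified in $F'$, so the norm $(\mathcal O_{F'}/d)^\times\to(\mathcal O/d)^\times$ is onto. By the Chinese remainder theorem, the values $\psi((\xi))$ with $\xi\equiv1\pmod f$ therefore cover $(\mathcal O/d)^\times$. Injectivity follows on passing to a common modulus.

Fix $u_0$ so large that Lemma 4 applies to $Q_1=x^{1/u_0}$ and bounds the sum by $x/4$. Apply the lemma also to $Q_2=e^{\sqrt{\log x}}$. For each discarded character of the form $\chi^*$, choose one prime dividing $q(\chi)$. Let $\mathcal S$ consist of the split primes that were not chosen and do not divide $f$. Put $\eta=1/(2Du_0)$.

If $d\in\mathcal D$ and $\chi$ is a nontrivial character modulo $d$, then $\chi^*$ lies in $\mathcal F(Q_1)$ and has not been discarded. Also, $\psi(\mathfrak P)$ is prime to $d$ for every $\mathfrak P\in\mathcal A$.

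Expand the indicator function of $d\mid N(1-\xi)$ in characters of $(\mathcal O/d)^\times$. The trivial character has coefficient $g(d)$, and every coefficient has absolute value at most $g(d)$. Thus
$$|\Theta(d)-g(d)\Theta(1)|\le g(d)\sum_{\substack{\chi\ne1\\q(\chi)\mid d}}|\theta(\chi^*)|.$$
The sum is at most $x/4$, which proves (7).

For $q\in\mathcal D$ we have
$$\sum_{d\in\mathcal D,\ q\mid d}\tau(d)g(d)\le\tau(q)g(q)\prod_{\substack{p\le x\\p\text{ split}}}(1+2g(p))\ll q^{-1/2}\log^2x.$$
So the characters with $(fq(\chi))^D\le Q_2$ contribute $O(xe^{-\sqrt{\log x}}\log^2x)$ to (8), by Lemma 4 at $Q_2$. The others contribute $O(xQ_2^{-1/(2D)}\log^2x)$, by Lemma 4 at $Q_1$. $\square$

**Proposition 6.** *Fix $B\ge2$. For integers $t$ with $L\le t\le BL$,*
$$\sum_{\substack{n\le X\\\nu(n)\ge t}}M_0(n)\gg\frac X{\log^2X}\cdot\frac{L^t}{t!}.$$

*Proof.* Put $b=b(3)$ and $y=x^{\eta/(48B+b)}$. Let
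$$\mathcal P=\{p\in\mathcal S:100B^2<p\le y\},\qquad H=\sum_{p\in\mathcal P}g(p)=L+O(1).$$
Let $\mathcal T$ be the set of products $a\le y^{48B}$ of $t$ distinct primes in $\mathcal P$.

Choose $t$ primes from $\mathcal P$ independently, each with distribution $g(p)/H$. Since $t/H\le2B$, the probability of a repetition is at most
$$\frac{t^2}{2H^2}\sum_{p\in\mathcal P}\frac9{p^2}\le\frac14.$$
The expected logarithm of their product is $(t/H)\sum g(p)\log p\le12B\log y$. By Markov's inequality, the product exceeds $y^{48B}$ with probability at most $1/4$. Therefore
$$\sum_{a\in\mathcal T}g(a)\ge\frac{H^t}{2\,t!}\gg\frac{L^t}{t!}.$$

For each $a\in\mathcal T$, take the primes $\mathfrak P\in\mathcal A$ with $a\mid n_{\mathfrak P}$, weighted by $\log N\mathfrak P$. Remove those for which $n_{\mathfrak P}$ is divisible by a prime of $\mathcal P$ not dividing $a$. The remaining sets are disjoint for different $a$, and their members satisfy $\nu(n_{\mathfrak P})\ge t$.

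Apply the lower bound in (3) with $V=g(a)\Theta(1)$, and sum over $a$. The main terms total $\gg(x/\log x)L^t/t!$. Every modulus $ad$ that occurs lies in $\mathcal D$ and occurs at most $\tau(ad)$ times, so (8) bounds the total error. This error is negligible because $L^t/t!\ge(\log X)^{-B\log B}$.

Finally, the primes $\mathfrak P$ of a given norm have total weight at most $D\log X$. Dividing by this proves the proposition. $\square$

## 4. Upper bounds

We first bound the number of solutions belonging to one system of linear relations.

**Lemma 7.** *Fix an integer $k\ge0$ and $B\ge2$. Let $\mathfrak a$ be a nonzero ideal, let $\lambda_1,\dots,\lambda_k$ be distinct nonzero elements of $\mathfrak a^{-1}$, and let $m$ be a positive integer. Put*
$$\Delta=m\prod_iN(\lambda_i\mathfrak a)\prod_{i<j}N((\lambda_i-\lambda_j)\mathfrak a).$$
*For an integer $t$, let $T$ count the nonzero $\gamma\in\mathfrak a$ such that every $N(1-\lambda_i\gamma)$ is prime and $\mathfrak b=\gamma\mathfrak a^{-1}$ satisfies $N\mathfrak b\le Y$ and $\nu_m(N\mathfrak b)=t$. Then, for $Y\geq Y_0$ and $1/B\le z\le B$,*
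$$z^tT\ll w(\Delta)^{2k+4}\,\frac{Y(\log Y)^{z-k-1}}{\sqrt{\log\log Y}}.$$
*Both $Y_0$ and the implied constant depend only on $K$, $k$ and $B$.*

*Proof.* **Decomposition.** If $T>0$, then $0\le t\ll\log Y/\log\log Y$, so $z^t=Y^{o(1)}$. We may therefore discard $O(Y^{1-c})$ elements, for any fixed $c>0$.

Put $b=b(2k+2)$ and $Z=Y^{1/(10b)}$. Discard the $O(Z)$ elements for which $N\mathfrak b\le Z$ or some $N(1-\lambda_i\gamma)\le Z$. For the others, write $\mathfrak b=\mathfrak p_1\mathfrak p_2\cdots$ with nondecreasing norms. Let $\mathfrak c$ be the longest initial product of norm at most $Z$, and let $P$ be the norm of the next prime. If $P\le Z^{1/2}$, then $N\mathfrak c>Z^{1/2}$.

There are only $Y^{o(1)}$ ideals of norm at most $Z$ whose prime factors all have norm at most $\log Y$. So $O(Y^{1+o(1)}Z^{-1/2})$ elements have $P\le\log Y$, and we discard these too.

Put $y_u=Z^{1/u}$. Assign $\gamma$ to class $1$ if $P>y_2$, and to class $u\ge2$ if $y_{u+1}<P\le y_u$. Every class that occurs has $y_u>\log Y$.

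In class $u$, the prime factors of $\mathfrak c$ have norm at most $y_u$. Those of $\mathfrak b\mathfrak c^{-1}$ have norm greater than $y_{u+1}$, so there are at most $20bu$ of them. Hence
$$0\le t-\nu_m(N\mathfrak c)\le20bu,\qquad\frac{\log N\mathfrak c}{\log y_u}\ge\frac{u-1}2.\tag{9}$$

**The sieve.** Fix $u$ and $\mathfrak c$, so that $\gamma\in\mathfrak{ac}$. Let $p$ be split, with $4k+4<p\le y_{u+1}$ and $p\nmid\Delta N\mathfrak c$. For each $\mathfrak p\mid p$ we must have
$$\gamma\notin\mathfrak{acp},\qquad\lambda_i\gamma\not\equiv1\pmod{\mathfrak p}\quad(1\le i\le k).$$
The maps $\gamma\mapsto\lambda_i\gamma\bmod\mathfrak p$ are distinct nonzero linear forms on $\mathfrak{ac}/\mathfrak{acp}\cong\mathbb F_p$. So exactly $k+1$ classes are excluded at $\mathfrak p$, and the surviving density at $p$ is $(1-(k+1)/p)^2$.

Apply (3), using (1) with $V=Y/N\mathfrak c\ge Y^{9/10}$. The moduli are at most $Y^{1/20}$, so the total error is $O(Y^{13/20})$, which is negligible. By Mertens' estimate, the number of $\gamma$ belonging to $u$ and $\mathfrak c$ is
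$$\ll w(\Delta)^{2k+2}\,\frac{u^{k+1}Y}{(\log Y)^{k+1}}\cdot\frac{w(N\mathfrak c)^{2k+2}}{N\mathfrak c}.\tag{10}$$

**Summation.** Put $J=40b\log B+2$ and $\varepsilon=J/\log y_u$. For large $Y$ we have $\varepsilon\le1/10$. By (9),
$$N\mathfrak c^{-1}\le e^{-J(u-1)/2}N\mathfrak c^{\varepsilon-1}.$$
For $p\le y_u$, set
$$\beta_p=(1+1/p)^{2k+2}\sum_{i\ge1}I(p^i)p^{i(\varepsilon-1)}.$$
If $p$ is not split, then $\beta_p=O(p^{-3/2})$. If $p$ is split, then
$$\beta_p=\frac2p+O\Bigl(\frac{\log p}{p\log y_u}+p^{-3/2}\Bigr).$$
So the sum of $\beta_p$ over split $p\le y_u$ is at most $H:=\log\log Y+C_0$, for a constant $C_0\geq0$. The product of $1+\beta_p$ over the primes $p\le y_u$ that are nonsplit or divide $m$ is $O(w(m)^2)$. Thus, for each $j\ge0$, summing over the ideals $\mathfrak c$ that occur in class $u$ gives
$$z^j\sum_{\nu_m(N\mathfrak c)=j}\frac{w(N\mathfrak c)^{2k+2}}{N\mathfrak c^{1-\varepsilon}}\ll w(m)^2\frac{(zH)^j}{j!}\ll w(m)^2\frac{(\log Y)^z}{\sqrt{\log\log Y}}.$$
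The last step uses $\max_j\xi^j/j!\ll e^\xi/\sqrt\xi$.

By (9), only $O(u)$ values of $j$ occur, and for each of them $z^t\le B^{20bu}z^j$. Combining these estimates with (10) gives the asserted bound multiplied by
$$\sum_{u\ge1}u^{k+2}B^{20bu}e^{-J(u-1)/2}\ll\sum_{u\ge1}u^{k+2}e^{-u}\ll1.\qquad\square$$

We now average over the linear relations. For $k\ge1$, let $\mathcal L_k$ be the set of tuples $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_k)$ of distinct elements of $K$ of norm $1$, with $\lambda_1=1$. Attach to such a tuple
$$\mathfrak a=(\lambda_1\mathcal O+\dots+\lambda_k\mathcal O)^{-1},\qquad\mathfrak a_i=\lambda_i\mathfrak a,\qquad m=N\mathfrak a,$$
and the integer $\Delta$ of Lemma 7. The ideals $\mathfrak a_i$ are integral, have greatest common divisor $1$, and all have norm $m$. They determine $\boldsymbol\lambda$ up to at most $6^k$ choices.

**Lemma 8.** *Fix $k\ge1$, $B\ge2$ and $C\ge1$. For $1/B\le z\le B$,*
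$$\sum_{\substack{\boldsymbol\lambda\in\mathcal L_k\\m\le X}}\frac{z^{\nu(m)}w(\Delta)^C}m\ll(\log X)^{(2^{k-1}-1)z}.$$

*Proof.* The case $k=1$ is trivial, so let $k\ge2$. Put $\Delta_{ij}=N((\lambda_i-\lambda_j)\mathfrak a)$. Then $1\le\Delta_{ij}\le4m$. Hence $\Delta\le X^{O(1)}$, and the primes exceeding $\log X$ contribute a bounded factor to $w(\Delta)$.

Let $\mathcal Q$ be the set of squarefree integers composed of primes $p\le\log X$ that are unramified in $K$. Bounding a product by a power of its largest factor gives
$$w(\Delta)^C\ll w(m)^C\sum_{i<j}\ \sum_{\substack{d\in\mathcal Q,\ d\mid\Delta_{ij}\\(d,m)=1}}\frac{C_1^{\omega(d)}}d,\qquad C_1=2^{Ck^2},\tag{11}$$
where $\omega(d)$ is the number of prime factors of $d$.

Fix $i<j$ and $d\in\mathcal Q$, and put $\sigma=1+1/\log X$. Let $\Sigma_d$ be the sum of $z^{\nu(m)}w(m)^Cm^{-\sigma}$ over the tuples with $(d,m)=1$ and $d\mid\Delta_{ij}$.

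For such a tuple and each $p\mid d$, the element $\lambda_i/\lambda_j$ is congruent to $1$ modulo some prime above $p$. Its conjugate is its inverse, so it is also congruent to $1$ modulo the conjugate prime. Hence $\mathfrak a_i$ and $\mathfrak a_j$ lie in the same ray class modulo $d$. Averaging over the characters $\chi$ of this ray class group of $K$, we obtain
$$\Sigma_d\ll\operatorname*{avg}_\chi\left|\sum_{(\mathfrak a_1,\dots,\mathfrak a_k)}\frac{z^{\nu(m)}w(m)^C}{m^\sigma}\chi(\mathfrak a_i)\overline{\chi(\mathfrak a_j)}\right|.\tag{12}$$
The inner sum runs over all tuples of integral ideals with greatest common divisor $1$ and a common norm $m$ prime to $d$.

This sum is an Euler product over split primes $p\nmid d$. There are at most $(e+1)^k$ tuples with $m=p^e$. When $m=p$, each ideal is $\mathfrak p$ or $\bar{\mathfrak p}$, and they are not all equal. Define the ray class character $\tilde\chi(\mathfrak c)=\chi(\mathfrak c)\overline{\chi(\bar{\mathfrak c})}$. The sum of $\chi(\mathfrak a_i)\overline{\chi(\mathfrak a_j)}$ over the tuples with $m=p$ is
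$$c_p=2^{k-2}|\chi(\mathfrak p)+\chi(\bar{\mathfrak p})|^2-2=2^{k-1}-2+2^{k-2}\bigl(\tilde\chi(\mathfrak p)+\tilde\chi(\bar{\mathfrak p})\bigr).$$
The Euler factor is $1+zc_pp^{-\sigma}+O(p^{-2})$. So the inner sum in (12) is
$$\ll(\log X)^{(2^{k-2}-1)z}\,|L(\sigma,\tilde\chi)|^{z'},\qquad z'=2^{k-2}z,$$
where the $L$-series omits the primes dividing $d$.

We always have $L(\sigma,\tilde\chi)\ll\log X$. If $\tilde\chi\ne1$, then (1), applied in each ideal class, gives $\sum_{N\mathfrak c\le V}\tilde\chi(\mathfrak c)\ll d^2\sqrt V$. Splitting the $L$-series at $d^4$ and using partial summation then gives $L(\sigma,\tilde\chi)\ll\log2d$.

The proportion of $\chi$ with $\tilde\chi=1$ is the reciprocal of the order of the subgroup of ray classes $\mathfrak c/\bar{\mathfrak c}$. The map $\xi\mapsto\xi/\bar\xi$ on $(\mathcal O/d)^\times$ has kernel $(\mathbb Z/d)^\times$, so its image has at least $\varphi(d)$ elements. The map from $(\mathcal O/d)^\times$ to the ray class group has kernel of order at most $6$. So the proportion is at most $6/\varphi(d)$, and
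$$\Sigma_d\ll(\log X)^{(2^{k-1}-1)z}\left(\frac1{\varphi(d)}+\Bigl(\frac{\log2d}{\log X}\Bigr)^{z'}\right).$$

Since $m^{-1}\ll m^{-\sigma}$ for $m\le X$, it remains by (11) to sum the expression in parentheses against $C_1^{\omega(d)}/d$. The first term gives a convergent series. For the second, use $(\log2d)^{z'}\ll L^{z'}d^{1/L}$, and note that $p^{1/L}<3$ for $p\le\log X$. Its contribution is
$$\ll\Bigl(\frac L{\log X}\Bigr)^{z'}\prod_{p\le\log X}\Bigl(1+\frac{3C_1}p\Bigr)\ll\frac{L^{O(1)}}{(\log X)^{1/B}}\ll1.\qquad\square$$

**Proposition 9.** *Fix $k\ge1$ and $B\ge2$. For $1/B\le z\le B$ and all integers $t\ge0$,*
$$\#\{n\le X:I(n)>0,\ \nu(n)=t\}\ll(2z)^{-t}\frac{X(\log X)^{z-1}}{\sqrt L},\tag{13}$$
$$\sum_{\substack{n\le X\\\nu(n)=t}}\binom{R(n)}k\ll z^{-t}\frac{X(\log X)^{2^{k-1}z-k-1}}{\sqrt L}.\tag{14}$$

*Proof.* Apply Lemma 7 with $k=0$ and $m=1$, letting $\mathfrak a$ run over representatives of the ideal classes. This bounds the sum of $I(n)$ over $n\le X$ with $\nu(n)=t$. Since $I(n)>0$ implies $I(n)\ge2^{\nu(n)}$, we get (13).

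For (14), take $n\le X$ and distinct primes $p_i=N(1-\gamma_i)$ with $N\gamma_i=n$, for $1\le i\le k$. Replacing $\gamma_i$ by $\bar\gamma_i$ does not change $p_i$. Make these replacements independently with probability $1/2$, and let $\mathfrak b$ be the ideal generated by the resulting elements.

If $p^e\parallel n$, then with probability at least $2^{-k}$ the $p$-part of $N\mathfrak b$ is at least $p^{e/2}$. This is automatic for nonsplit $p$. For split $p$, it holds whenever every $\gamma_i$ has valuation at least $e/2$ at a chosen prime above $p$. Taking the expectation of $\log N\mathfrak b$, we find a choice with $N\mathfrak b\ge n^c$, where $c=2^{-k-1}$.

For this choice put $\gamma=\gamma_1$ and $\lambda_i=\gamma_i/\gamma$. The $\lambda_i$ are distinct because the $p_i$ are, so $\boldsymbol\lambda\in\mathcal L_k$. We have
$$\mathfrak b=\gamma\mathfrak a^{-1},\qquad n=m\,N\mathfrak b,\qquad m\le X^{1-c},\qquad\nu(n)=\nu(m)+\nu_m(N\mathfrak b).$$
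The pair $(\boldsymbol\lambda,\gamma)$ determines $n$ and the $p_i$. Apply Lemma 7 with $Y=X/m\in[X^c,X]$ and with $t-\nu(m)$ in place of $t$. The left side of (14) is then
$$\ll z^{-t}\frac{X(\log X)^{z-k-1}}{\sqrt L}\sum_{\substack{\boldsymbol\lambda\in\mathcal L_k\\m\le X}}\frac{z^{\nu(m)}w(\Delta)^{2k+4}}m.$$
Lemma 8 completes the proof. $\square$

The next lemma handles supersingular primes and primes of higher degree.

**Lemma 10.** *We have $M(n)\le R(n)+O(1)$, and*
$$\#\{n\le X:M(n)\ge2,\ R(n)\le1\}\ll X/\log^2X.$$

*Proof.* Suppose that $Nv=p^j$ with $2\le j\le[F:\mathbb Q]$, and that $\#E(\mathbb F_v)=n$. Hasse's bound gives $|p^{j/2}-\sqrt n|\le1$, which allows at most three values of $p$ for each $j$. Such primes $v$, together with those above $2$ and $3$, therefore contribute $O(1)$ to each $M(n)$. They affect only $O(\sqrt X)$ integers $n\le X$.

By (2), every other prime $p$ counted by $M(n)$ is either counted by $R(n)$ or equal to $n-1$. This proves the first claim.

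For the second, it suffices to count $\gamma\in\mathcal O$ with $N\gamma\le X$ such that $N\gamma-1$ and $N(1-\gamma)$ are both prime. Let $p>6$ be unramified, and put $\epsilon_p=1$ if $p$ splits and $\epsilon_p=-1$ otherwise. In $\mathcal O/p$, the equation $N\gamma=1$ has $p-\epsilon_p$ solutions, and $N(1-\gamma)=0$ has $(1+\epsilon_p)p-\epsilon_p$ solutions. The only common solution is $\gamma=1$. The excluded density is thus $(2+\epsilon_p)/p+O(p^{-2})$, and is at most $3/p$.

Apply (1) and (3) with $y=X^{1/(20b(3))}$. This leaves $O(X/\log^2X)$ elements. There are only $O(y)$ further elements, for which one of the two primes is at most $y$. $\square$

## 5. Proofs of the main results

### Proof of Theorem 1

Put
$$U=\frac X{\log X}\frac{(L/2)^r}{r!},\qquad\alpha=\frac rL.$$
Then $1.4<\alpha\le2A+2$ and $2^r\asymp h\log X$. Stirling's formula gives
$$U\asymp(2\alpha)^{-r}\frac{X(\log X)^{\alpha-1}}{\sqrt L}.\tag{15}$$
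If $h$ is bounded, then $r=L/\log2+O(1)$, and
$$U\asymp\frac X{(\log X)^{1+\delta}\sqrt L}.\tag{16}$$

Fix $k$ with $2^{k-1}\ge4A+4$. By Lemma 10, we can fix $h_0\ge4k$ such that $M(n)\le R(n)+h_0/2$ for all $n$. All sums and counts below are over $n\le X$.

For $1\le j\le k$, apply (14) with $j$ in place of $k$ and with $z=2^{1-j}\alpha$. By (15),
$$\sum_{\nu(n)=t}\binom{R(n)}j\ll(2^{1-j}\alpha)^{r-t}h^jU.$$
We sum this estimate, and also (13) with $z=\alpha$, as geometric series in $t$. For every integer $i\ge0$ we obtain
$$\#\{n:I(n)>0,\ \nu(n)\ge r+i\}\le C(2\alpha)^{-i}U,\tag{17}$$
$$\sum_{\nu(n)\ge r+i}R(n)\le C\alpha^{-i}hU,\tag{18}$$
$$\sum_{\nu(n)\le r+i}\binom{R(n)}j\ll_ih^jU\qquad\text{if }2^{1-j}\alpha\le\tfrac34.\tag{19}$$
Here $C$ is independent of $i$. The condition in (19) always holds for $j=k$.

**Upper bound.** If $h=2$, then $\alpha\to1/\log2<3/2$, so (19) applies with $j=2$. Estimates (17) and (19) with $i=0$ show that $O(U)$ integers have $R(n)\ge2$. By Lemma 10 and (16), the same is true for $M(n)\ge2$. Monotonicity and (16) now give the upper bound for $2\le h\le h_0$.

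If $h\ge h_0$ and $M(n)\ge h$, then $R(n)\ge h/2\ge2k$. Hence $I(n)>0$ and $\binom{R(n)}k\gg h^k$. Estimates (17) and (19), with $i=0$ and $j=k$, again give the bound $O(U)$.

**Lower bound.** By monotonicity and (16), we may assume $h\ge h_0$. We have
$$\frac X{\log^2X}\frac{L^{r+i}}{(r+i)!}=\frac{2^rU}{\log X}\cdot\frac{L^i}{(r+1)\cdots(r+i)}.$$
For fixed $i$, the last factor is asymptotic to $\alpha^{-i}$, uniformly in $h$. So Proposition 6 with $B=2A+3$ gives a constant $c>0$, independent of $i$, such that
$$\sum_{\nu(n)\ge r+i}M_0(n)\ge c\,\alpha^{-i}hU\qquad(X\ge X_0(i)).\tag{20}$$

Fix $i$ with $C2^{-i}\le c/3$. Then fix $i'>i$ with $C(1.4)^{i-i'}\le c/3$. By (17), the integers with $0<M_0(n)<h$ contribute at most $(c/3)\alpha^{-i}hU$ to (20). By (6) and (18), the integers with $\nu(n)\ge r+i'$ contribute at most the same amount. So the set
$$\mathcal N=\{n\le X:r+i\le\nu(n)<r+i',\ M_0(n)\ge h\}$$
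satisfies $\sum_{n\in\mathcal N}M_0(n)\gg hU$.

On $\mathcal N$ we have $R(n)\geq h\geq 4k$, so $M_0(n)^k\le R(n)^k\ll\binom{R(n)}k$. Hölder's inequality and (19) give
$$(hU)^k\ll|\mathcal N|^{k-1}\sum_{n\in\mathcal N}M_0(n)^k\ll|\mathcal N|^{k-1}h^kU.$$
Hence $|\mathcal N|\gg U$. Every $n\in\mathcal N$ has $M(n)\ge h$ by (6). $\square$

### Proof of Corollary 2

The case $s=0$ follows from Theorem 1 and (16). For $s>0$, the sum in question has the same order as
$$\sum_{j\ge1}2^{js}\,\#\{n\le X:M(n)\ge2^j\}.$$
Take $A=2^{s+1}+2$. Since $M(n)\ll\tau(n)$, the terms with $2^j>(\log X)^A$ contribute
$$\ll(\log X)^{-A}\sum_{n\le X}\tau(n)^{s+1}\ll X/\log^3X,$$
which is negligible. By Theorem 1, the other terms have total order
$$\frac X{(\log X)^{s+1}}\sum_{r_0\le r\le r_1}\frac{(2^{s-1}L)^r}{r!},$$
where $r_0=\lfloor L/\log2\rfloor+1$ and $r_1=(A+1)L/\log2+O(1)$.

If $s<s_0$, then $2^{s-1}<1/\log2$. The terms decrease geometrically, and the first gives the order in (16).

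If $s\ge s_0$, the range of summation includes all integers from $2^{s-1}L+1$ to $2^{s-1}L+\sqrt L$. By Stirling's formula, the sum over $r$ then has order $\exp(2^{s-1}L)=(\log X)^{2^{s-1}}$. $\square$

### Proof of Theorem 3

Let $a$ be the product of the $t$ smallest primes in $\mathcal S$, with $t$ maximal subject to $a\le x^\eta$. The prime ideal theorem gives $t\sim\eta\log X/\log\log X$.

By (7) and the inequality $g(p)\ge2/p$, we have $\Theta(a)\ge2^{t-1}x/a$. Thus the primes $\mathfrak P\in\mathcal A$ with $a\mid n_{\mathfrak P}$ have
$$\gg\frac{2^tX}{a\log X}$$
different residue characteristics.

Each of the corresponding groups $E(\mathbb F_{\mathfrak P})$ has the form $\mathbb Z/d\times\mathbb Z/(a\ell/d)$, with $\ell\le X/a$ and $d^2\mid a\ell$. Since $a$ is squarefree, this forces $d\mid\ell$. The number of possible groups is therefore at most
$$\sum_{\ell\le X/a}\tau(\ell)\ll\frac{X\log X}a.$$
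So one group occurs in $\gg2^t/\log^2X$ different characteristics. The primes of $F$ below these $\mathfrak P$ give the same groups, which proves the first assertion.

That assertion also gives the lower bound for $\log\max M(n)$. The upper bound follows from $M(n)\ll\tau(n)$ and the classical estimate $\max_{n\le X}\log\tau(n)\ll\log X/\log\log X$. $\square$
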